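\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{corollaryintro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
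\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of Stein surfaces in rigid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the algebraic surfaces over a non-Archimedean field whose analytification is Stein. The non-affine ones are detected by the monodromy of the normal bundle of their boundary. On normal surfaces this monodromy is also the only obstruction to the density of algebraic functions in analytic functions. This corrects and completes, in dimension two, a theorem of Maculan and Poineau. In any dimension, we show that Stein implies affine when the boundary has semipositive normal bundle, and we determine the fields of definition for which it always does.
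\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}

Fix a field $K$, complete for a non-trivial non-Archimedean absolute value. By a variety we mean a separated scheme of finite type over a field. A variety $X$ over $K$ is called \emph{Stein} when its Berkovich space $X^\an$ is isomorphic to a closed subspace of an affine space.

The main theorem of Maculan and Poineau \cite{MP25} asserts that Stein varieties are quasi-affine, and has as a corollary that Stein surfaces are affine. It is deduced from the assertion that $\cO(X)$ is always dense in $\cO(X^\an)$. The proof of the latter has a gap (Remark~\ref{rem:gap}), and all three statements have exceptions. The purpose of this paper is to replace them by exact criteria for surfaces, and to prove the stronger conclusion ``affine'' for two large classes of varieties of arbitrary dimension.

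Being affine and being Stein are both insensitive to extension of scalars and to finite surjective morphisms (see \ref{sec:stein}). To classify Stein surfaces we may therefore take $K$ algebraically closed and $X$ normal and irreducible. Embed $X$ in a normal proper surface $S$ so that the \emph{boundary} $S\sm X$ is a simple normal crossings divisor in the smooth locus of $S$. Let $D=\bigcup D_i$ be a connected component of the boundary and $\Gamma$ its dual graph.

We say that $D$ is \emph{null} if some $Z=\sum m_iD_i$, with coprime integers $m_i>0$, satisfies $Z\cdot D_i=0$ for all $i$. The line bundle $N=\cO(Z)|_D$ then has degree zero on each $D_i$, so it carries there a flat metric, unique up to a scalar (see \ref{sec:potential}). The logarithms of the ratios of these metrics at the nodes of $D$ define a class
\[ \mu(D)\in \rH^1(\Gamma,\bbR). \]
A null divisor $D$ is \emph{unitary} if $\mu(D)=0$, and \emph{non-unitary} otherwise. For example, if $D$ is a cycle of rational curves, then $N$ is given by some $q\in K^\times$ and $\mu(D)=\pm\log|q|$. The classification reads as follows (see Theorem~\ref{thm:stein}):

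\begin{theoremintro}\label{A}
A normal irreducible surface $X$ over the algebraically closed field $K$ is Stein if and only if one of the following holds:
\begin{enumerate}
\item $X$ is affine;
\item $X$ contains no complete curve, and its boundary is connected, null and non-unitary.
\end{enumerate}
In the second case every regular function on $X$ is constant.
\end{theoremintro}

There is no restriction on the characteristic of $K$ or of its residue field. The second case occurs in every birational class (Example~\ref{ex}). Still, it is a narrow one:

\begin{corollaryintro}
A normal surface whose boundary has a dual graph without cycles is Stein if and only if it is affine.
\end{corollaryintro}

It is also arithmetically rare (see Corollary~\ref{cor:places}):

\begin{corollaryintro}
A non-affine surface over a number field is Stein over only finitely many of its non-Archimedean completions.
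\end{corollaryintro}

\subsection{Complex background}

Serre's example of a non-affine complex Stein surface is the complement of a smooth elliptic curve with trivial normal bundle. It led Hartshorne to ask which curves have a Stein complement \cite[VI, example 3.2 and problem 3.4]{Har70}. Over $\bbC$ the normal bundle does not govern the convexity of the complement. For smooth curves of self-intersection zero, Ueda \cite{Ued83} showed that the higher infinitesimal neighborhoods intervene; see also \cite{Nee89}, and \cite{HP24} for higher dimensions. According to Theorem~\ref{A}, this source of Stein surfaces disappears over $K$. In the case of algebraic groups, which includes Serre's example, Maculan \cite{Mac20} proved that Stein implies affine.

Ueda \cite{Ued91} found a second source: a nodal rational curve whose normal bundle has non-unitary monodromy has strongly pseudoconcave neighborhoods. Koike \cite[theorem 1.6]{Koi17} extended this to reduced curves whose dual graph is a cycle, assuming that the first Ueda obstructions vanish. These results are the model for the sufficiency of condition (2), which we prove for arbitrary dual graphs, genera and multiplicities. The rational surfaces in Example~\ref{ex} are Sakai's spaces of initial conditions for the $q$-Painlev\'e VI equation \cite{Sak01}. Over $\bbC$, the Riemann--Hilbert correspondence relates them to affine Segre surfaces \cite{JR23}.

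\subsection{Main results}

The same invariant decides the approximation problem (see Theorem~\ref{thm:density}):

\begin{theoremintro}\label{B}
Let $X$ be as in Theorem~\ref{A}. Then $\cO(X)$ is dense in $\cO(X^\an)$ if and only if no connected component of the boundary of $X$ is null and non-unitary.
\end{theoremintro}

Both theorems come from a study of analytic functions near $D$. Close to $D$, changes of coordinates act on absolute values exactly as their linear parts do. If $D$ is unitary, the level sets of the distance to $D$ are therefore flat, and the maximum principle forces the fibers of analytic functions to be compact. If $D$ is non-unitary, we bend the level sets using the harmonic representative of $\mu(D)$. Its energy appears as a positive second-order term and makes them strictly convex. A non-Archimedean form of Grauert's bumping method then yields holomorphic convexity.

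In higher dimension, the role of unitarity is played by the existence of a semipositive model metric, in the sense of Zhang \cite{Zha95} but with real coefficients (see Definition~\ref{def:semipos} and Theorem~\ref{thm:semipos}):

\begin{theoremintro}\label{C}
Let $D$ be an effective Cartier divisor in an integral projective variety $S$ over the algebraically closed field $K$. Suppose that $\cO(D)|_D$ is semipositive, for instance semi-ample. If $(S\sm D)^\an$ is Stein, or merely holomorphically separable, then $S\sm D$ is affine.
\end{theoremintro}

Finally, we find the fields of definition over which the assertions of \cite{MP25} hold with no geometric hypothesis (see Theorem~\ref{thm:constant}):

\begin{theoremintro}\label{D}
For a subfield $k$ of $K$, the following are equivalent:
\begin{enumerate}
\item the absolute value is trivial on $k$;
\item every variety $X$ over $k$ such that $X_K$ is Stein is affine;
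\item for every variety $X$ over $k$ and every coherent sheaf $F$ on $X$, the space $\Gamma(X_K,F_K)$ is dense in $\Gamma(X_K^\an,F_K^\an)$.
\end{enumerate}
\end{theoremintro}

Some comments are in order.
\begin{enumerate}
\item Every integral affine variety has a compactification as in Theorem~\ref{C}, so that theorem characterizes affine varieties. Its complex analogue fails because of Serre's example. By Example~\ref{ex}, ``semipositive'' cannot be weakened to ``nef''.
\item The positive part of Theorem~\ref{D} is elementary. It is close in spirit to Berkovich's GAGA over trivially valued fields \cite[\S3.5]{Ber90}.
\item We do not classify Stein varieties of dimension at least $3$. In particular we leave open whether such a variety is affine as soon as $\cO(X)$ is dense in $\cO(X^\an)$.
\item No result of \cite{MP25} is used below.
\end{enumerate}

\section{Holomorphic convexity by bumps}

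Except in \ref{sec:stein}, Theorem~\ref{thm:constant} and its proof, $K$ is algebraically closed. We write $R$ for its ring of integers and fix $\varpi\in K$ with $0<|\varpi|<1$. Replacing the absolute value by a power, we assume that the $\bbQ$-vector space $\Lambda=\log|K^\times|$ contains $\bbQ$.

\subsection{Reminder on Stein spaces}\label{sec:stein}

Let $V$ be a separated analytic space, without boundary and countable at infinity. It is \emph{Stein} if it is exhausted by affinoid domains $V_n$ such that $\cO(V_{n+1})\to\cO(V_n)$ has dense image. For varieties this agrees with the definition above \cite{Lut73}. The \emph{hull} in $V$ of a compact subset $C$ is the set of points $x$ with $|f(x)|\le\max_C|f|$ for all $f\in\cO(V)$. The space $V$ is \emph{holomorphically convex} if all hulls are compact, and \emph{holomorphically separable} if the functions $|f|$ separate its points. We use the following facts.

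\begin{enumerate}
\item[S$_1$.] If $V$ is Stein, then $\cO(V)$ is dense in each $\cO(V_n)$, and coherent sheaves on $V$ have no higher cohomology \cite[Satz 2.4]{Kie67b}.
\item[S$_2$.] The space $V$ is Stein if and only if it is holomorphically convex and holomorphically separable. If it is holomorphically convex, it has a proper morphism onto a Stein space without boundary \cite[theorems 1.12 and 6.1]{MP21}.
\item[S$_3$.] Being Stein ascends and descends along extensions of scalars and along finite surjective morphisms \cite[corollaries 1.14--1.16]{MP21}.
\end{enumerate}

\subsection{Statement}

Let $X$ be a reduced separated analytic space without boundary. If an open subset $V\subset X$ is countable at infinity, then $\cO(V)$ is a Fr\'echet space for uniform convergence on compact subsets.

\begin{definition}
An open subset $V$ of a Stein open subset $A\subset X$ is \emph{convex in $A$} if it is countable at infinity and contains the hull in $A$ of each of its compact subsets.

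An inclusion $\Omega\subset\Omega'$ of open subsets of $X$, both countable at infinity, is a \emph{bump} if there is a Stein open subset $A\subset X$ containing $\Omega'\sm\Omega$ such that $\Omega\cap A$ and $\Omega'\cap A$ are convex in $A$.
\end{definition}

\begin{proposition}\label{prop:bump}
Suppose that $X$ is the union of open subsets $X_n$, that $X_n$ is relatively compact in $X_{n+1}$, and that each inclusion $X_n\subset X_{n+1}$ is a finite chain of bumps. Then $X$ is holomorphically convex.
\end{proposition}

\subsection{Proof}

We follow Grauert \cite{Gra58} and Andreotti--Grauert \cite{AG62}, with Kiehl's finiteness argument \cite{Kie67a} in place of Montel's theorem.

\begin{lemma}\label{lem:runge}
Let $V$ be convex in $A$. Then $V$ is Stein and $\cO(A)$ is dense in $\cO(V)$. For each $x\in A\sm V$ there are $g_k\in\cO(A)$ with $g_k\to0$ in $\cO(V)$ and $|g_k(x)|\to\infty$.
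\end{lemma}

\begin{proof}
For $C\subset V$ compact and $x\in A\sm V$, there is $f\in\cO(A)$ with $\max_C|f|<1<|f(x)|$. Taking powers, and letting $C$ grow, gives the last assertion.

Let $A_n\supset C$ be a term of a Stein exhaustion of $A$. Since $A_n\sm V$ is compact, finitely many such functions $f$ cut out a Weierstrass domain $W$ of $A_n$ with $C\subset W\subset V$. By S$_1$, $\cO(A)$ is dense in $\cO(W)$. A suitable increasing sequence of such domains is a Stein exhaustion of $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bump}]
Let $\Omega\subset\Omega'$ be one of the bumps, and set $V=\Omega\cap A$, $V'=\Omega'\cap A$. Then $\Omega'=\Omega\cup V'$ and $V=\Omega\cap V'$. Since $V$ and $V'$ are Stein, the Mayer--Vietoris sequence gives an exact sequence
\begin{equation}\label{eq:MV}
\cO(\Omega)\oplus\cO(V')\stackrel{\delta}{\too}\cO(V)\too\rH^1(\Omega',\cO)\too\rH^1(\Omega,\cO)\too0.
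\end{equation}
In particular $\rH^1(X_{n+1},\cO)\to\rH^1(X_n,\cO)$ is surjective.

\medskip
\emph{Step 1. The space $\rH^1(X_n,\cO)$ is finite-dimensional.}
As $X$ has no boundary, each point of $\overline{X_n}$ has an affinoid neighborhood $U'\subset X_{n+1}$ with a surjection $K\{T_1,\dots,T_d\}\to\cO(U')$ such that $U''=\{\max|T_k|\le\theta\}$ is still a neighborhood of the point, for some $\theta<1$ in $|K^\times|$. Choose finitely many pairs $U''_\alpha\subset U'_\alpha$ such that the interiors of the $U''_\alpha$ cover $\overline{X_n}$, and put $U_\alpha=U''_\alpha\cap X_n$.

Let $Z'$, $Z''$, $Z$ be the spaces of \v{C}ech $1$-cocycles of $\cO$ for these three families, and let $C^0=\prod\cO(U_\alpha)$. The first two are Banach spaces and the last two are Fr\'echet spaces. Each class on $X_n$ comes from a class on $X_{n+1}$, which is trivial on every $U'_\alpha$. Hence $\rH^1(X_n,\cO)=Z/\partial C^0$ and
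\[ (r,\partial)\colon Z'\oplus C^0\too Z \]
is surjective, where $r$ is the restriction.

A function of norm at most $1$ on $U'_\alpha\cap U'_\beta$ is a power series, with uniformly bounded coefficients, in the chosen generators for $U'_\alpha$ and $U'_\beta$. The monomials in these generators tend to $0$ on $U''_\alpha\cap U''_\beta$. Moreover the Banach space $\prod\cO(U''_\alpha\cap U''_\beta)$ is of countable type, so it has a continuous projection onto its closed subspace $Z''$ \cite[proposition 10.5]{Sch02}. Projecting and rescaling the monomials, we get a sequence $y_k\to0$ in $Z$ with the following property: for each $z$ in the unit ball of $Z'$, one has $r(z)=\sum\lambda_ky_k$ for some $\lambda_k\in R$.

By the open mapping theorem, $y_k=r(z_k)+\partial c_k$ with $z_k\to0$ and $c_k\to0$. Choose $k_0$ such that $\|z_k\|\le|\varpi|$ for $k>k_0$. Then
\[ r(z)=\sum_{k\le k_0}\lambda_ky_k+\partial\Big(\sum_{k>k_0}\lambda_kc_k\Big)+\varpi\, r(\tilde z),\qquad \|\tilde z\|\le1. \]
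Apply the same formula to $\tilde z$ and iterate. The resulting series converge because the sequence $(c_k)$ is bounded. Thus $y_1,\dots,y_{k_0}$ span $Z/\partial C^0$.

\medskip
\emph{Step 2. The map $\delta$ is surjective.}
The space $\rH^1(\Omega',\cO)$ is a quotient of some $\rH^1(X_n,\cO)$. By \eqref{eq:MV} the image of $\delta$ has finite codimension, so it is closed by the open mapping theorem. It is dense by Lemma~\ref{lem:runge}.

\medskip
\emph{Step 3. Conclusion.}
Let $f\in\cO(\Omega)$ and let $g_k\in\cO(A)$ tend to $f$ on $V$. By Step 2 and the open mapping theorem, $g_k-f=a_k-b_k$ on $V$, with $a_k\to0$ in $\cO(\Omega)$ and $b_k\to0$ in $\cO(V')$. The functions $f+a_k$ and $g_k+b_k$ glue to $f_k\in\cO(\Omega')$, and $f_k\to f$ on $\Omega$. Hence $\cO(\Omega')$ is dense in $\cO(\Omega)$. This holds for all the bumps, so $\cO(X)$ is dense in every $\cO(\Omega')$ by the Mittag-Leffler theorem for Fr\'echet spaces.

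Now let $C\subset X_n$ be compact and $x\notin X_n$. There is a bump with $X_n\subset\Omega$ and $x\in\Omega'\sm\Omega$. Take $f=0$ and $g_k$ as in Lemma~\ref{lem:runge}. Then $f_k\to0$ on $C$ and $|f_k(x)|\to\infty$. Approximating $f_k$ by global functions shows that $x$ is not in the hull of $C$. This hull is closed and contained in $X_n$, hence compact.
\end{proof}

\section{Analytic functions near a curve in a surface}

\subsection{Reminder on potential theory}\label{sec:potential}

Let $C$ be a smooth connected projective curve. A function $g$ on an open subset of $C^\an$ is \emph{piecewise affine} if it locally factors through the retraction to a finite graph on whose edges it is affine. Slopes may be real. The Laplacian $\Delta g(y)$ is the sum of the outgoing slopes at $y$. The function is \emph{subharmonic} if $\Delta g\ge0$ and \emph{harmonic} if $\Delta g=0$. We use the following facts \cite[chapters 2 and 3]{Thu05}; for skeleta and models see also \cite{BPR13}.

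\begin{enumerate}
\item[P$_1$.] A harmonic function on an open disc is constant. If $f$ is analytic, then $\log|f|$ is harmonic off the zeros of $f$. If $h$ is harmonic and $\log|f|+h$ attains a finite maximum on a connected open set, then it is constant there.
\item[P$_2$.] For each real divisor $A$ of degree $0$ on $C$ there is a function $g_A$, unique up to a constant, which is harmonic off $A$ and such that $g_A+\ord_p(A)\log|z|$ extends harmonically at each $p\in C(K)$, where $z$ is a local parameter at $p$.
\end{enumerate}

A metric on a line bundle of degree $0$ is \emph{flat} if $-\log\|e\|=g_{\operatorname{div}(e)}$, up to a constant, for a nonzero rational section $e$.

\begin{lemma}\label{lem:approx}
Let $Y\subset C^\an$ be a strictly affinoid domain whose complement is a finite disjoint union of open discs. A piecewise affine subharmonic function $g$ on a neighborhood of $Y$ is a uniform limit on $Y$ of functions $\frac1n\log\max_k|f_k|$, with finitely many $f_k\in\cO(Y)$.
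\end{lemma}

\begin{proof}
Choose a strictly semistable model whose skeleton $G$ lies in $Y$, has the points of $\partial Y$ among its vertices, and is such that $g|_Y$ factors through $G$. There is a function on $G$, affine on the edges, which vanishes on $\partial Y$ and has Laplacian $1$ at the other vertices. Adding a small multiple of it, we may assume $\Delta g>0$ at the vertices outside $\partial Y$.

On each edge, $g$ is a maximum of finitely many affine functions. Move the values at the vertices slightly so that they lie in $\Lambda$. Then perturb these affine functions, keeping the new values at the vertices, so that they have rational slopes and constant terms in $\Lambda$; on an edge where $g$ is affine, use two of them. The Laplacian stays positive at the vertices outside $\partial Y$. It is also positive at the break points, which are of type $2$ and which we add to the vertices.

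A multiple $ng$ now has integral slopes. It defines a vertical Cartier divisor $E$ on the corresponding model, whose local sections are the functions with $\log|f|\le ng$. The degree of $E$ on the component attached to a vertex $y\notin\partial Y$ is $n\Delta g(y)>0$. Let $H$ be the sum of the closures of one $K$-point in each removed disc. Then $H$ meets every remaining component, so $E+lH$ is ample for large $l$. If sections $f_k$ generate $\cO(m(E+lH))$, then $\log\max|f_k|=mng$ on $Y$.
\end{proof}

\subsection{Statement}

Let $S$ be a normal irreducible proper surface, and $D=\bigcup D_i$ a connected simple normal crossings divisor in its smooth locus. By the Perron--Frobenius theorem, the largest eigenvalue of $(D_i\cdot D_j)$ is simple and has a positive eigenvector. Hence there is $Z=\sum m_iD_i$, with integers $m_i>0$, such that the numbers $Z\cdot D_i$ are all positive, all negative, or all zero. We call $D$ \emph{positive}, \emph{negative} or \emph{null} accordingly. The intersection matrix is negative definite in the second case. In the third it is negative semidefinite, with kernel spanned by $Z$. The words \emph{unitary} and \emph{non-unitary} always refer to null divisors.

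These four types are unchanged when a point of $D$ is blown up. Indeed the intersection form gains a negative square, in the null case $Z$ is replaced by its pull-back, and a flat metric on the trivial bundle of the exceptional curve is constant.

\begin{theorem}\label{thm:local}
Let $U$ be an open neighborhood of $D^\an$ and $f\in\cO(U\sm D^\an)$.
\begin{enumerate}
\item If $D$ is negative, then $f$ extends to $U$.
\item Suppose $D$ unitary and $f$ not constant on any non-empty open set. For every $K$-point $x\notin D$ close enough to $D$, the connected component of $f^{-1}(f(x))$ through $x$ is a complete algebraic curve.
\item If $D$ is non-unitary, then $(S\sm D)^\an$ is holomorphically convex.
\end{enumerate}
\end{theorem}

\subsection{Charts}

Let $D_i^\circ$ be the complement in $D_i$ of the nodes of $D$. After some blow-ups we may assume the following:
\begin{itemize}
\item each $D_i$ contains a node, and two components meet in at most one point;
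\item there is an \'etale map $(w_i,s_i)$ from a Zariski neighborhood of $D_i^\circ$ to $\bbA^2$, where $s_i$ is an equation of $D_i^\circ$.
\end{itemize}
To achieve this, blow up the nodes first. Then choose such a map near the generic point of each component, and blow up a non-empty finite set of smooth points of $D$ on that component, including those outside the domain of the map. The new exceptional curves satisfy the second condition in their standard charts.

Write $i\sim j$ if the distinct components $D_i$ and $D_j$ meet, and let $p_{ij}$ be their common point. Choose local equations $z_{ij}$ of $D_i$ and $z_{ji}$ of $D_j$ at $p_{ij}$, and set
\[ x_{ij}=-\log|z_{ij}|,\qquad \xi_{ij}=m_ix_{ij}. \]
After rescaling, these coordinates identify pairwise disjoint neighborhoods of the nodes, meeting no other component, with the bidiscs $\{x_{ij},x_{ji}>-3\}$. Note that $z_{ji}$ is the coordinate along $D_i$. Put
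\[ B_{ij}=\{x_{ij}>-1,\ x_{ji}>-1\},\qquad Y_i=D_i^\an\sm\bigcup_{j\sim i}\{x_{ji}\ge1\}. \]
The curve $Y_i$ is connected and Stein \cite{LvdP95}. Let $v_{ij}=(z_{ij}/s_i)|_{D_i}$. This meromorphic function is invertible on the punctured disc around $p_{ij}$.

\begin{lemma}\label{lem:tube}
For small $\epsilon>0$, the products $T_i=Y_i\times\{|s|<\epsilon\}$ can be identified with pairwise disjoint open subsets of $S^\an$, with $s=s_i$ and $T_i\cap D^\an=Y_i\times\{0\}=Y_i$, in such a way that:
\begin{enumerate}
\item $T_i$ meets only the bidiscs $B_{ij}$ with $j\sim i$, and $T_i\cap B_{ij}$ is the part of $T_i$ above the annulus $\{-1<x_{ji}<1\}$;
\item on $T_i\cap B_{ij}$ one has $x_{ji}(y,s)=x_{ji}(y)$ and $x_{ij}(y,s)=-\log|s\,v_{ij}(y)|$;
\item $T_i$ contains the points of $B_{ij}$ where $x_{ji}<1$ and $x_{ij}$ exceeds a fixed constant.
\end{enumerate}
\end{lemma}

\begin{proof}
A Zariski neighborhood of $D_i^\circ$ in $S$ and the product $D_i^\circ\times\bbA^1$ are both \'etale over $\bbA^2$. Their fiber product contains a diagonal copy of $D_i^\circ$. Along it, the two projections are \'etale with trivial residue extensions, hence local isomorphisms of analytic spaces \cite[theorem 3.4.1]{Ber93}. They are injective on the compact set $D_i^\an\sm\bigcup_j\{x_{ji}>2\}$, hence on a neighborhood of it. This gives the identification.

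The functions $z_{ji}(y,s)/z_{ji}(y)$ and $z_{ij}(y,s)/(s\,v_{ij}(y))$ equal $1$ for $s=0$. They have absolute value $1$ on a neighborhood of the compact annulus $\{-2\le x_{ji}\le1\}$ of $D_i$. This gives (2), and the other assertions follow by compactness.
\end{proof}

A star will denote the complement of $D^\an$. The spaces $B_{ij}^*$ and $T_i^*$ are Stein, being products of Stein curves.

From now on $D$ is negative or null. Set $\theta_i=-(Z\cdot D_i)/\sum_{j\sim i}m_j\ge0$. Let $A_i$ be the divisor of the rational section $s_i^{-m_i}$ of $\cO(Z)|_{D_i}$. Then $A_i+\theta_i\sum_jm_jp_{ij}$ has degree $0$ and is supported on the nodes. Let $g_i$ be the function attached to it by P$_2$, and define on $T_i^*$
\[ u_i(y,s)=-m_i\log|s|+g_i(y). \]
Near $p_{ij}$, the bundle $\cO(Z)$ is generated by $e_{ij}=z_{ij}^{-m_i}z_{ji}^{-m_j}$, and $s_i^{-m_i}=v_{ij}^{m_i}z_{ji}^{m_j}e_{ij}$ on $D_i$. So $g_i+m_i\log|v_{ij}|-(1+\theta_i)\xi_{ji}$ is harmonic on the disc around $p_{ij}$, hence equal to a constant $a_{ij}$. By Lemma~\ref{lem:tube},
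\begin{equation}\label{eq:u}
u_i=\xi_{ij}+(1+\theta_i)\xi_{ji}+a_{ij}\qquad\text{on }T_i^*\cap B_{ij}.
\end{equation}
If $D$ is null, then $\theta_i=0$ and $a_{ij}=-\log\|e_{ij}(p_{ij})\|$ for the flat metric on $D_i$ given by $g_i$. Thus $\mu(D)$ is the class of the cochain
\[ c_{ij}=a_{ij}-a_{ji}. \]
Adding constants to the $g_i$ changes $c$ by an arbitrary coboundary.

\subsection{Proof of Theorem~\ref{thm:local} in the negative and unitary cases}

Choose the charts inside $U$, and assume that $f$ does not vanish identically on them. Expand $f=\sum f_{ab}z_{ij}^az_{ji}^b$ on $B_{ij}^*$ and $f=\sum f_ns^n$ on $T_i^*$, with $f_{ab}\in K$ and $f_n\in\cO(Y_i)$. For $t$ large, set
\begin{align*}
\tau_{ij}&=\max_{a,b}\big(\log|f_{ab}|-ax_{ij}-bx_{ji}\big),\\
\tau_i(y,t)&=\max_n\big(\log|f_n(y)|+n(g_i(y)-t)/m_i\big).
\end{align*}
We view $\tau_{ij}$ as a convex function of $(\xi_{ij},\xi_{ji})$. It is the maximum of $\log|f|$ on the set of points with these coordinates. Likewise $\tau_i(y,t)$ is the maximum of $\log|f|$ on the circle $u_i=t$ above $y$.

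Suppose that $y$ lies on the skeleton of the annulus $\{-1<x_{ji}<1\}$. Then $\tau_i(y,t)$ equals the value of $\tau_{ij}$ at the point where $x_{ji}=x_{ji}(y)$ and $u_i=t$. Indeed, by Lemma~\ref{lem:tube} both are the maximum of $\log|f|$ on the same set.

\begin{proof}[Proof of (1)]
Put $\rho_{ij}=t-a_{ij}$. Let $M(t)$ be the largest of the numbers $\tau_{ij}(\rho_{ij},0)$, over all ordered pairs $i\sim j$. By convexity, $\tau_{ij}\le M(t)$ on the segment from $(\rho_{ij},0)$ to $(0,\rho_{ji})$. By P$_1$, applied to each term, $\tau_i(\cdot,t)\le M(t)$ on $D_i^\an\sm\bigcup_j\{x_{ji}>0\}$. So we also have $\tau_{ij}\le M(t)$ on the part of the line $u_i=t$ where $-1<x_{ji}\le0$.

Consider a monomial which attains $M(t)$ at some $(\rho_{ij},0)$, and let $\alpha\xi_{ij}+\beta\xi_{ji}$ be the linear part of the corresponding term of $\tau_{ij}$. The two bounds give
\[ (1+\theta_i)\,\alpha\le\beta\le(\rho_{ij}/\rho_{ji})\,\alpha. \]
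Since $\theta_i>0$ and $\rho_{ij}/\rho_{ji}\to1$, this forces $\alpha\le0$ for large $t$. Evaluating the same monomial at $t'\le t$ gives $M(t')\ge M(t)$. So $M(t)$ is bounded above as $t\to\infty$, and therefore $f_{ab}=0$ whenever $a<0$ or $b<0$. Hence $f$ extends to the bidiscs. The coefficients $f_n$ with $n<0$ then vanish on an annulus, thus on $Y_i$, and $f$ extends to $T_i$.
\end{proof}

\begin{proof}[Proof of (2)]
Normalize the $g_i$ so that $c=0$. By \eqref{eq:u}, the functions $u_i$ on $T_i^*$ and $\xi_{ij}+\xi_{ji}+a_{ij}$ on $B_{ij}^*$ glue to a continuous function $u$, which tends to $+\infty$ at $D$. Let $t_0$ be large and $t_0\le t_1\le t_2$. The set $\{t_1\le u\le t_2\}$ is compact, because by Lemma~\ref{lem:tube} it is the union of its parts in the sets $\{x_{ij},x_{ji}\ge0\}$ and its parts above the sets $D_i^\an\sm\bigcup_j\{x_{ji}>0\}$.

Fix $t>t_0$, and let $M(t)$ be the maximum of $\log|f|$ on $\{u=t\}$. Consider the functions $\tau_i(\cdot,t)$ on $Y_i$, and the functions $\tau_{ij}$ on the open segments $u=t$. They are all at most $M(t)$, and one of them attains this value. Any of them that attains $M(t)$ is constant: for $\tau_{ij}$ by convexity, and for $\tau_i$ by P$_1$ applied to a maximal term. Since $\tau_i$ and $\tau_{ij}$ share a value and $\Gamma$ is connected, they are all identically $M(t)$.

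In particular $M=\tau_i(y,\cdot)$ for every $y$, so $M$ is piecewise affine with isolated break points. Let $t$ be any other point. Then each $\tau_i(y,\cdot)$ is affine near $t$, and $\tau_{ij}=M\circ u$ is affine near the segment $u=t$. A single term therefore dominates in each Laurent series, and $f$ has no zero on $\{u=t\}$.

Let $x$ be a $K$-point with $u(x)>t_0$, and apply this to $f-f(x)$. The fiber through $x$ misses two level sets $\{u=t_1\}$ and $\{u=t_2\}$ with $t_1<u(x)<t_2$. Its connected component through $x$ is thus compact. It is a closed analytic subset of $S^\an$ of dimension $1$, hence algebraic by GAGA.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local} in the non-unitary case}

Let $X=S\sm D$. We construct an exhaustion of $X^\an$ to which Proposition~\ref{prop:bump} applies. Since $\Gamma$ is connected, the image of the weighted Laplacian
\[ (\alpha_i)_i\longmapsto\Big(\sum_{j\sim i}m_im_j(\alpha_i-\alpha_j)\Big)_i \]
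consists of all vectors with sum zero. We use this twice.

\medskip
\emph{Step 1. Bending the level sets.}
Adding constants to the $g_i$, we arrange that $\sum_{j\sim i}m_jc_{ij}=0$ for all $i$. Since $\mu(D)\ne0$, we have $c\ne0$. By P$_2$ and P$_1$ there are harmonic functions $h_i$ on $D_i^{\circ,\an}$ and constants $b_{ij}$ such that
\[ h_i=-c_{ij}\xi_{ji}+b_{ij} \]
on the punctured disc around $p_{ij}$. Put $\beta_{ij}=b_{ji}-b_{ij}-c_{ij}a_{ji}$. Then $\beta_{ij}+\beta_{ji}=c_{ij}^2$, so
\[ \sum_i\sum_{j\sim i}m_im_j\beta_{ij}=\sum_{\text{edges }\{i,j\}}m_im_jc_{ij}^2>0. \]
Adding constants $\alpha_i$ to the $h_i$ adds $\alpha_j-\alpha_i$ to $\beta_{ij}$. We may therefore arrange that
\[ \gamma_i:=\frac{\sum_{j\sim i}m_j\beta_{ij}}{\sum_{j\sim i}m_j}>0\qquad\text{for all }i. \]
As $\sum_jm_j(\beta_{ij}-\gamma_i)=0$, there are harmonic functions $k_i$ on $D_i^{\circ,\an}$ and constants $b'_{ij}$ with $k_i=(\beta_{ij}-\gamma_i)\xi_{ji}+b'_{ij}$ around $p_{ij}$.

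For $t$ large, define on $T_i^*$
\[ P_{i,t}=u_i+\frac{h_i}{t}+\frac{k_i}{t^2}-t. \]
On $T_i^*\cap B_{ij}$ it agrees with the function $P_{ij,t}=\xi_{ij}+\lambda_{ij}(t)\xi_{ji}-\rho_{ij}(t)$, defined on all of $B_{ij}^*$, where
\[ \lambda_{ij}(t)=1-\frac{c_{ij}}{t}+\frac{\beta_{ij}-\gamma_i}{t^2},\qquad \rho_{ij}(t)=t-a_{ij}-\frac{b_{ij}}{t}-\frac{b'_{ij}}{t^2}. \]
We compute
\begin{align*}
\frac{\rho_{ij}(t)}{\rho_{ji}(t)}&=1+\Big(-c_{ij}+\frac{b_{ji}-b_{ij}}{t}\Big)\Big(\frac1t+\frac{a_{ji}}{t^2}\Big)+O(t^{-3})\\
&=1-\frac{c_{ij}}{t}+\frac{\beta_{ij}}{t^2}+O(t^{-3}).
\end{align*}
This gives the key inequality, valid for large $t$:
\begin{equation}\label{eq:key}
\frac{\rho_{ij}(t)}{\rho_{ji}(t)}-\lambda_{ij}(t)=\frac{\gamma_i}{t^2}+O(t^{-3})>0.
\end{equation}
Finally, define on $B_{ij}^*$
\[ Q_{ij,t}=Q_{ji,t}=\frac{\xi_{ij}}{\rho_{ij}(t)}+\frac{\xi_{ji}}{\rho_{ji}(t)}-1. \]
In the plane of $(\xi_{ij},\xi_{ji})$, the lines $P_{ij,t}=0$, $Q_{ij,t}=0$ and $P_{ji,t}=0$ form a broken line with corners $(\rho_{ij}(t),0)$ and $(0,\rho_{ji}(t))$. Inequality \eqref{eq:key} says that both corners are strictly convex.

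\medskip
\emph{Step 2. The domains.}
The functions $g_i,h_i,k_i$ are bounded on $Y_i$, and $\xi_{ij},\xi_{ji}$ are bounded below on $B_{ij}$. So there is $t_0$ such that, for $t\ge t_0$, inequality \eqref{eq:key} holds and moreover:
\begin{enumerate}
\item[(a)] the set $\{P_{i,t}\ge0\}$ lies in $\{|s|\le\epsilon/2\}$;
\item[(b)] a point of $B_{ij}^*$ with $x_{ji}<1$, and with $P_{ij,t}\ge0$ or $Q_{ij,t}\ge0$, lies in $T_i$ and has $x_{ij}>1$;
\item[(c)] $\partial_tP_{i,t}<0$ on $T_i^*$, and $\partial_tQ_{ij,t}<0$ wherever $Q_{ij,t}\ge0$.
\end{enumerate}
For $t_0\le t\le t'$, the difference
\[ L_{ij}=\rho_{ij}(t')\,Q_{ij,t'}-P_{ij,t} \]
is an affine function of $x_{ji}$ alone. For $t'=t$ it is linear with positive slope, by \eqref{eq:key}. Call the pair $(t,t')$ \emph{close} if, for all $i\sim j$, we have $L_{ij}>0$ for $x_{ji}\ge\frac12$ and $L_{ij}<0$ for $x_{ji}\le-\frac12$. This holds when $t'-t$ is small, uniformly for $t$ in a compact interval. For a close pair, set
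\[ \Phi(t,t')=D^\an\cup\bigcup_i\{P_{i,t}\ge0\}\cup\bigcup_{i\sim j}\{Q_{ij,t'}\ge0\},\qquad \Omega(t,t')=S^\an\sm\Phi(t,t'). \]

By closeness and (b), a point of $\{P_{i,t}\ge0\}$ with $x_{ji}>\frac12$ belongs to $\{Q_{ij,t'}\ge0\}$. Likewise a point of $\{Q_{ij,t'}\ge0\}$ with $x_{ji}<-\frac12$ belongs to $\{P_{i,t}\ge0\}$. Extend $P$ and $Q$ by $+\infty$ along $D$. Then $\Phi(t,t')$ is the union of the compact sets
\[ \{P_{i,t}\ge0\}\sm\bigcup_{j\sim i}\{x_{ji}>\tfrac12\}\quad\text{and}\quad\{Q_{ij,t'}\ge0,\ x_{ij}\ge-\tfrac12,\ x_{ji}\ge-\tfrac12\}, \]
each of which is a countable intersection of open sets. It is also a neighborhood of $D^\an$. Hence $\Omega(t,t')$ is open, countable at infinity, and relatively compact in $X^\an$.

Put $X_t=\Omega(t,t)$. By (c) we have $X_t\subset\Omega(t,t')\subset X_{t'}$ for a close pair, and $\overline{X_t}\subset X_{t'}$ whenever $t<t'$. The $X_t$ cover $X^\an$.

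\medskip
\emph{Step 3. Convexity in the charts.}
Let $(t,t')$ be close. We claim that
\[ \Omega(t,t')\cap B_{ij}=\{P_{ij,t}<0,\ P_{ji,t}<0,\ Q_{ij,t'}<0\}. \]
The inclusion $\supset$ is clear. For the other one, a point with $P_{ij,t}\ge0$ lies in $T_i$ if $x_{ji}<1$, by (b), and satisfies $Q_{ij,t'}\ge0$ otherwise; in both cases it is in $\Phi(t,t')$. So this set is the preimage of an open convex subset of the plane. Any compact part of that subset lies in a polygon with rational slopes inside it. Monomials in $z_{ij}^{\pm1}$, $z_{ji}^{\pm1}$ then show that $\Omega(t,t')\cap B_{ij}$ is convex in $B_{ij}^*$.

Next, let $\ell_i$ be the function on $D_i^{\circ,\an}$ equal to $\max(0,L_{ij})$ on the punctured discs $\{x_{ji}>-1\}$ and to $0$ elsewhere. It is piecewise affine and subharmonic, and
\[ \Omega(t,t')\cap T_i=\{P_{i,t}+\ell_i<0\}. \]
We have $P_{i,t}+\ell_i=-m_i\log|s|+g(y)$ with $g$ piecewise affine and subharmonic on $D_i^{\circ,\an}$. By Lemma~\ref{lem:approx}, applied to $D_i^\an\sm\bigcup_j\{x_{ji}>1\}$, this function is a uniform limit on $T_i^*$ of functions $\frac1n\log\max_k|f_ks^{-nm_i}|$. Its maximum on a compact set is therefore also its maximum on the hull of that set. So $\Omega(t,t')\cap T_i$ is convex in $T_i^*$.

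Consequently $X_t\subset\Omega(t,t')$ is a bump, with $A$ the disjoint union of the $B_{ij}^*$. Likewise $\Omega(t,t')\subset X_{t'}$ is a bump, with $A$ the disjoint union of the $T_i^*$. Proposition~\ref{prop:bump} applies to the sequence $X_{t_0+n}$ and shows that $X^\an$ is holomorphically convex.\qed

\section{Stein \emph{vs.} affine surfaces}

\subsection{Statements}

Let $X$ be a normal irreducible surface, and $S$ a compactification as in the introduction. The connected components of $S\sm X$ will be called \emph{boundary components}. Their types do not depend on $S$, since any two choices are related by blow-ups of boundary points.

\begin{theorem}\label{thm:stein}
The surface $X$ is Stein if and only if either it is affine, or it contains no complete curve and has a single boundary component, which is non-unitary.
\end{theorem}

\begin{theorem}\label{thm:density}
If some boundary component is non-unitary, then $\cO(X)=K$ and $\cO(X^\an)\ne K$. Otherwise $\cO(X)$ is dense in $\cO(X^\an)$.
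\end{theorem}

\begin{corollary}\label{cor:places}
A non-affine surface over a number field is Stein at only finitely many finite places.
\end{corollary}

\subsection{Proofs}

We need two classical facts about a positive boundary component $D$. First, all the other boundary components are negative, by the Hodge index theorem on a resolution of $S$. Second, $\cO(Z)|_Z$ is ample, so $S\sm D$ is proper over an affine variety \cite[III, theorem 4.2]{Har70}.

\begin{lemma}\label{lem:torsion}
Let $D$ be null. If a neighborhood of $D^\an$ carries an analytic function $f$ which is not constant on any non-empty open set, then $D$ is unitary.
\end{lemma}

\begin{proof}
The function $f$ is constant on $D$, and we may assume that it vanishes there. Let $E>0$ be the part of its divisor supported on $D$. Then $f$ defines a section of $\cO(-E)$ which is nonzero on each $D_i$, so $E\cdot D_i\le0$. Since $E\cdot Z=0$, all these numbers vanish. Thus $E$ is a multiple of $Z$ and $f$ trivializes $\cO(-E)|_D$. So $N$ is torsion, and $\mu(D)=0$.
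\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Affine varieties are Stein. Suppose that the second condition holds. By Theorem~\ref{thm:local}~(3) and S$_2$, there is a proper morphism $\sigma$ from $X^\an$ to a Stein space. Its fibers over $K$-points are algebraic and complete, hence finite. The locus where the fibers have positive dimension is a closed analytic subset without $K$-points, so it is empty. Thus $\sigma$ is finite and $X$ is Stein.

Conversely, let $X$ be Stein. It contains no complete curve, and its boundary is not empty. No boundary component is negative: by Theorem~\ref{thm:local}~(1), the coordinates of a closed embedding of $X^\an$ would be bounded near it. None is unitary: by Theorem~\ref{thm:local}~(2), $X$ would contain complete curves.

If a component is positive, it is therefore the only one. Then $X$ is proper over an affine variety. Having no complete curve, it is finite over that variety, hence affine.

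Otherwise all components are non-unitary. Suppose that there are two of them, $D$ and $D'$. The space $(S\sm D)^\an$ is irreducible, holomorphically convex and not compact. It thus carries a function which is not constant on any non-empty open set. This contradicts Lemma~\ref{lem:torsion} for $D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $D$ be a non-unitary component. We have just seen that $\cO(X^\an)\neq K$. Suppose that $f\in\cO(X)$ is not constant, and let $E_0$, $E_\infty$ be its divisors of zeros and poles. No boundary component is positive, so $E_0\cdot E_\infty=E_\infty^2\le0$. Hence $E_0$ and $E_\infty$ are disjoint, and $f$ is a morphism $S\to\bbP^1$. It is constant on $D$ because $Z\cdot E_\infty=0$. So $f$ or $1/f$ is regular near $D$, which contradicts Lemma~\ref{lem:torsion}.

Now suppose that no component is non-unitary. By Theorem~\ref{thm:local}~(1), analytic functions extend across the negative components. In particular regular functions have no pole along them. We may therefore add these components to $X$. If $\cO(X^\an)=K$ there is nothing to prove. Otherwise we claim that there is a proper morphism $\pi\colon X\to Y$ with $Y$ affine. This suffices: by GAGA, $\cO(X^\an)$ is the space of analytic sections of the coherent sheaf $\pi_*\cO_X$, and on an affine variety algebraic sections are dense.

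The claim holds if a component is positive, so assume that they are all unitary. By Theorem~\ref{thm:local}~(2), the fibers of a non-constant analytic function provide infinitely many pairwise disjoint connected complete curves in $X$. We now use a theorem of Bogomolov, Pirutka and Silberstein \cite[theorem 1.1]{BPS16}, which extends work of Totaro and Pereira. It says that, given infinitely many pairwise disjoint connected divisors on a normal proper variety, there is a surjective morphism with connected fibers onto a smooth curve such that each of them lies in a fiber. Apply it to our curves together with the boundary components. By Zariski's lemma, a null divisor contained in a fiber is the whole fiber. So $X$ is the preimage of an affine curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:places}]
By S$_3$ and Chevalley's theorem, we may enlarge the number field and assume that the surface is geometrically normal and irreducible. We may also assume that $S$, the components of the boundary $D$ and its nodes are defined over this field. If the surface is Stein at some place, then $D$ is connected and null.

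At all but finitely many places, $D$ has a proper model whose components are smooth and to which $N$ extends. The resulting model metric on $N$ is flat on each $D_i$, because $N$ has degree $0$ on the irreducible special fiber. These flat metrics agree at the nodes. So $D$ is unitary at such a place, and Theorem~\ref{thm:stein} applies.
\end{proof}

\begin{example}\label{ex}
Let $k\subset K$ be a subfield on which the absolute value is non-trivial. It is not algebraic over a finite field, so $k^\times$ has infinite rank. Choose multiplicatively independent $a_1,\dots,a_4,b_1,\dots,b_4\in k^\times$ such that
\[ q=\frac{a_1a_2b_3b_4}{a_3a_4b_1b_2} \]
has $|q|\ne1$. Let $S$ be the blow-up of $\bbP^1\times\bbP^1$ at the eight points
\[ (a_1,0),\ (a_2,0),\ (a_3,\infty),\ (a_4,\infty),\ (0,b_1),\ (0,b_2),\ (\infty,b_3),\ (\infty,b_4). \]
The strict transform $D$ of the toric boundary is a cycle of four $(-2)$-curves. It is null, with $Z=D$.

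Give the eight points multiplicities $\alpha_i,\beta_i\ge0$, with total $d$ on each horizontal side and $d'$ on each vertical side. On each side, $\cO(d,d')$ has a section with the prescribed zeros, unique up to a scalar. Matching these sections at three corners leaves, at the fourth one, the factor
\[ \pm\frac{a_1^{\alpha_1}a_2^{\alpha_2}b_3^{\beta_3}b_4^{\beta_4}}{a_3^{\alpha_3}a_4^{\alpha_4}b_1^{\beta_1}b_2^{\beta_2}} \]
or its inverse. When all multiplicities are $1$ this is the monodromy of $N$, so $\mu(D)=\pm\log|q|\ne0$. The equation of a complete curve in $X=S\sm D$ would give multiplicities, not all zero, for which the factor is $1$. This is excluded by independence.

Hence $X$, which is defined over $k$, is Stein and has only constant regular functions. The normalization of $X$ in any finite extension of its function field is again Stein and not affine. So every birational class of surfaces over $K$ contains a non-affine Stein surface.
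\end{example}

\begin{remark}\label{rem:gap}
The density theorem of \cite{MP25} rests on lemma 3.5~(2) of the arXiv version. For a flat divisor $D$ on a formal model $\mathfrak X$, and a sheaf $F$ which may be any line bundle, it asserts the injectivity of
\[ \frac{\Gamma(\mathfrak X_\varpi,F)}{\Gamma(\mathfrak X_{\varpi^2},F)}\too\frac{\Gamma(\mathfrak X_\varpi,F(D))}{\Gamma(\mathfrak X_{\varpi^2},F(D))}. \]
Here subscripts denote reductions and the quotients are cokernels. Let $\mathfrak X$ be an elliptic curve over $R$ and $D$ its zero section. Let $F=\cO(P-D)$, where the section $P$ is zero modulo $\varpi$ but not modulo $\varpi^2$. The trivialization of $F$ modulo $\varpi$ does not lift, so the source is nonzero. The target is zero, since $F(D)$ has degree $1$ and thus no $\rH^1$.
\end{remark}

\section{Stein \emph{vs.} affine varieties of any dimension}

\subsection{Statements}

\begin{definition}\label{def:semipos}
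A line bundle $N$ on a projective $K$-scheme $D$ is \emph{semipositive} if there are a projective flat $R$-model $\cD$ of $D$, line bundles $\cN_1,\dots,\cN_r$ on $\cD$ extending $N$, and real numbers $\lambda_k$ of sum $1$, such that $\sum\lambda_k\cN_k$ is nef on the special fiber.
\end{definition}

This holds if a power $N^{\otimes n}$ has a model $\cN$ which is nef on the special fiber, in particular if $N$ is semi-ample. Indeed, on a dominating model $N$ has an extension $\cN_1$, and one takes $\cN_2=\cN-(n-1)\cN_1$ and $\lambda_2=1/n$. A semipositive line bundle is nef, as one sees by specializing curves.

\begin{theorem}\label{thm:semipos}
Let $D$ be an effective Cartier divisor in an integral projective variety $S$, and $X=S\sm D$. If $\cO(D)|_D$ is semipositive and $X^\an$ is holomorphically separable, then $X$ is affine.
\end{theorem}

\begin{theorem}\label{thm:constant}
Let $k\subset K$ be a trivially valued subfield, $X$ a variety over $k$ and $F$ a coherent sheaf on $X$. Then $\Gamma(X_K,F_K)$ is dense in $\Gamma(X_K^\an,F_K^\an)$, and the maps $\rH^q(X,F)\to\rH^q(X_K^\an,F_K^\an)$ are injective. In particular, if $X_K$ is Stein then $X$ is affine.
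\end{theorem}

Theorem~\ref{D} follows from Theorem~\ref{thm:constant} and Example~\ref{ex}. The latter is applied over a completed algebraic closure of $K$ and descended by S$_3$.

\subsection{Proof of Theorem~\ref{thm:semipos}}

The non-Archimedean input is that semipositivity spreads from $D$ to $S$.

\begin{lemma}\label{lem:psh}
There is a continuous function $u\colon X^\an\to\bbR$, tending to $+\infty$ at $D$, with the following property. Let $\nu\colon\tilde C\to S$ be the normalization of an integral curve $C\not\subset D$. Then $u\circ\nu$ is piecewise affine and subharmonic off $\nu^{-1}(D)$, and its Laplacian has total mass $D\cdot C$.
\end{lemma}

\begin{proof}
Let $H$ be ample on $S$. After replacing $\cD$ by a dominating model and $H$ by a power, $H|_D$ extends to an ample line bundle $\cH$ on $\cD$; see \cite[\S4]{GM19}. Taking a further power, we may assume that $\cH$, the $\cH\otimes\cN_k$, $H$ and $H(-D)$ are globally generated, and that sections of $H$ and $H(D)$ over $D$ lift to $S$.

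Lift to $S$ generating sections of $\cH$ and of each $\cH\otimes\cN_k$, and add sections vanishing on $D$. We obtain a finite family $\sigma_0$ generating $H$ and finite families $\sigma_1,\dots,\sigma_r$, each generating $H(D)$. With $s$ the canonical section of $\cO(D)$, put
\[ v=\sum_k\lambda_k\log\frac{\max|\sigma_k|}{\max|s\,\sigma_0|}. \]
If $z$ is a local equation of $D$, then $v+\log|z|$ extends continuously across $D$.

The families define a morphism $\phi$ from $S$ to a product $\bbP$ of $r+1$ projective spaces. Consider the class $\cL=\sum\lambda_k\cO_k(1)-\cO_0(1)$ on $\bbP_R$. By construction $\phi|_D$ extends to a morphism $\cD\to\bbP_R$ which pulls $\cL$ back to $\sum\lambda_k\cN_k$. So $\cL$ is nef on the image $W$ of the special fiber of $\cD$. The points $x\in S^\an$ such that $\phi(x)$ reduces into $W$ form an open set, because reduction is anticontinuous. This set contains $D^\an$, hence it contains $\{v\ge t_0\}$ for some $t_0$.

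The Laplacian of $v\circ\nu$ is supported on finitely many points of type $2$. By the slope formula \cite{BPR13}, its value at such a point $y$ is the degree of $\cL$ on the residue curve of $y$, which maps to the special fiber of $\bbP_R$ by the reduction of $\phi\circ\nu$. If $v(\nu(y))\ge t_0$, this curve maps into $W$ and the degree is non-negative. So $u=\max(v,t_0)$ is subharmonic along $\nu$. The total mass of its Laplacian is the sum of the slopes of $u\circ\nu$ towards the points of $\nu^{-1}(D)$, which is $D\cdot C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semipos}]
\emph{Step 1. For $x\in X(K)$ there is $\eta>0$ such that $D\cdot C\ge\eta\mult_xC$ for every integral curve $C$ through $x$.}

Let $V$ be an affinoid neighborhood of $x$. By holomorphic separability, and because $\cO(V)$ is Noetherian, there are $f_1,\dots,f_n\in\cO(X^\an)$ whose only common zero in $V$ is $x$. Choose $M$ such that $\log\max|f_k|>-M$ on the topological boundary of $V$, and put $\psi=\max(\log\max|f_k|,-M)$. Choose $t>\max_Vu$, and then $\eta>0$ such that $\eta|\psi|<1$ on the compact set $\{u\le t+3\}$. Define
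\[ w=\begin{cases}\max(u,\ t+1+\eta\psi)&\text{on }\{u<t+3\},\\ u&\text{on }\{u>t+2\}.\end{cases} \]
The two formulas agree on the overlap, and $w=t+1+\eta\psi$ on $V$.

The function $w\circ\nu$ is subharmonic and equals $u\circ\nu$ near $\nu^{-1}(D)$. So its Laplacian has total mass $D\cdot C$. Above the interior of $V$, the function $\psi\circ\nu$ agrees outside a compact set with $\log\max|f_k\circ\nu|$. The latter is subharmonic, with logarithmic singularities at the points above $x$. By Green's formula, the mass of $\Delta(\psi\circ\nu)$ above the interior of $V$ is at least
\[ \sum_{\nu(p)=x}\min_k\ord_p(f_k\circ\nu)\ge\mult_xC. \]
This proves the inequality.

\medskip
\emph{Step 2. Conclusion.}
The divisor $D$ is nef, since it is effective and $\cO(D)|_D$ is nef. By Step 1 its Seshadri constants at the closed points of $X$ are positive. Hence $D^{\dim Y}\cdot Y>0$ for every integral subvariety $Y\subset S$ of positive dimension which meets $X$ \cite[proposition 5.1.9]{Laz04}.

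In any characteristic, the augmented base locus of a nef divisor is the union of the positive-dimensional subvarieties on which its top self-intersection vanishes (Nakamaye's theorem, in the form of \cite{Bir17}). So the augmented base locus of $D$ lies in $D$. By Fujita's vanishing theorem \cite{Fuj83} and Castelnuovo--Mumford regularity, there is an ample divisor $A$ such that $A+L$ is globally generated for every nef $L$. Replacing $A$ by a multiple, we find integers $l,c\ge1$ such that the base ideal of $|lD-A|$ contains $\cO(-cD)$.

For $m>\max(l,c)$, write $mD=(lD-A)+(A+(m-l)D)$. The base ideal of $|mD|$ again contains $\cO(-cD)$. So the global sections of $\cO(mD)$ generate a subsheaf containing $\cO(D)$. By the valuative criterion, a basis of these sections, seen as functions on $X$, defines a proper morphism from $X$ to an affine space. It is finite because $X$ contains no complete curve. Hence $X$ is affine.
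\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}}

For $0<\epsilon\le1$, the ball $\{|\lambda|<\epsilon\}$ is a $k$-subspace of $K$. Choose a $k$-linear projection $\pi_\epsilon\colon K\to K$ with this kernel and with $\pi_\epsilon(1)=1$. Then $|\lambda-\pi_\epsilon(\lambda)|\le\min(\epsilon,|\lambda|)$ for all $\lambda$.

Let $\pi_\epsilon$ act on the coefficients of entire series in $T=(T_1,\dots,T_n)$. This operator is continuous and $k[T]$-linear, and it takes values in $K[T]$. Moreover $\pi_\epsilon f\to f$ as $\epsilon\to0$.

Let $U\subset X$ be an affine open subset. Embed it as a closed subscheme of $\bbA^n_k$, and present $F(U)$ as the cokernel of a matrix over $k[T]$. By S$_1$, $\Gamma(U_K^\an,F_K^\an)$ is the cokernel of the same matrix over entire series, with the quotient topology. So $\pi_\epsilon$ induces a continuous operator on it, with values in $F(U)\otimes_kK$, and still $\pi_\epsilon f\to f$. This operator is the unique continuous extension of $\mathrm{id}\otimes\pi_\epsilon$ from the dense subspace $F(U)\otimes_kK$. It is therefore independent of the choices and commutes with restrictions.

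On a finite affine cover of $X$, we obtain morphisms from the analytic \v{C}ech complex of $F_K^\an$ to the algebraic \v{C}ech complex of $F_K$. In degree $0$, each global analytic section $f$ is the limit of the global algebraic sections $\pi_\epsilon f$. In degree $q$, the composite
\[ \rH^q(X,F)\too\rH^q(X_K^\an,F_K^\an)\stackrel{\pi_\epsilon}{\too}\rH^q(X,F)\otimes_kK \]
is the natural inclusion, so the first map is injective. If $X_K$ is Stein, then $\rH^1(X,F)=0$ for every coherent sheaf $F$, and $X$ is affine by Serre's criterion.\qed

\end{document}
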